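\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cM}{\mathcal{MM}}
\DeclareMathOperator{\ind}{ind}

\title{Bent concatenations outside the completed Maiorana-McFarland class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pasalic, Polujan, Kudin and Zhang gave a generic way of concatenating four Maiorana-McFarland bent functions into a bent function on $\F_2^n$ outside the completed class $\cM^\#$, for every even $n\ge 8$. In this article, we give a short and self-contained proof of their theorem, under a weaker hypothesis. The exclusion from $\cM^\#$ is read off from three first-order derivatives, which bound the linearity index of the concatenation in terms of the indices of the two permutations involved. Suitable permutations are supplied in every dimension by a single cycle of length four. The proof uses no dual functions, no APN functions and no recursion, and the case $n=8$ needs no separate treatment.\\[1mm]
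\textbf{Keywords.} Bent function, Maiorana-McFarland class, $\mathcal{M}$-subspace, Linearity index, Bent 4-concatenation.
\end{abstract}

\section{Introduction}

Bent functions, introduced by Rothaus~\cite{Rot}, are the Boolean functions farthest from all affine functions. Their best understood source is the Maiorana-McFarland class~\cite{MM73}. Its completion $\cM^\#$ contains every bent function in at most six variables, but very few of those in eight variables~\cite{LL}. One would therefore like to know how functions outside $\cM^\#$ can be assembled from functions inside it; see~\cite{Survey} for a survey.

The main result of Pasalic, Polujan, Kudin and Zhang~\cite{PPKZ} is that this can be done generically for every even $n\ge8$. Their construction~\cite[Theorem 5.6]{PPKZ}, recalled below as Theorem~\ref{th:source}, concatenates functions of the forms $x\cdot\pi(y)+h_1(y)$ and $y\cdot\sigma(x)+h_2(x)$. (Statement numbers refer to the arXiv version of April 2023.) In that paper, bentness comes from the dual bent condition of~\cite{HPW}. Exclusion from $\cM^\#$ comes from formulas for the second-order derivatives of a concatenation and of its pieces. Admissible permutations come from APN permutations and a recursive construction~\cite[Proposition 4.7, Corollary 4.8]{PPKZ}. The case $n=8$ is covered by a different function~\cite[Example 5.5]{PPKZ}.

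The same authors later sorted the $\mathcal{M}$-subspaces of a 4-concatenation into five types, and deduced a membership criterion for concatenations built from two bent functions~\cite[Sections III and IV]{ISIT}. Together with the uniqueness theorem~\cite[Theorem 3.1]{PPKZ}, this gives a second proof, which includes $n=8$. The construction is developed further in~\cite[Section 5]{P1P2}. Alkan et al.~\cite[Section 3]{Alkan} treat a variant with more concatenation variables; for a 4-concatenation they need $n\ge10$ and a stronger condition on the permutation.

The aim of this article is a simpler proof. We keep the outline of~\cite{PPKZ}: cut down an $\mathcal{M}$-subspace, project it, and count dimensions. Cutting by a single hyperplane also occurs in~\cite{Alkan}, and Polujan and Pott~\cite[Section 4]{PP} bound the index of a direct sum by a similar sum of two indices. Three things make the proof short.
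\begin{itemize}
\item[1)] The coordinates of $\pi$ and $\sigma$ are restrictions of first-order derivatives of the concatenation. They inherit its vanishing second-order derivatives, so no general formula for these is needed.
\item[2)] One further derivative is linear, a situation studied by Canteaut and Charpin~\cite{CC}. This saves one dimension, which is what $n=8$ requires, without a classification of subspaces.
\item[3)] A 4-cycle is an admissible permutation in every dimension.
\end{itemize}

The article is organized as follows. Subsections~\ref{sub:pre} and~\ref{sub:cat} fix the notation and state the theorem. Section~\ref{sec:perm} gives the permutations, and Section~\ref{sec:main} completes the proof. Section~\ref{sec:more}, which is not needed for the theorem, recovers the two earlier results mentioned above. Section~\ref{sec:concl} concludes.

\subsection{Preliminaries}\label{sub:pre}

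We write $\B_n$ for the set of functions $\F_2^n\to\F_2$, and $e_1,e_2,\ldots$ for the unit vectors. A function $f\in\B_n$ is \emph{bent} if
\[
W_f(u)=\sum_{z\in\F_2^n}(-1)^{f(z)+u\cdot z}=\pm2^{n/2}\qquad\text{for all }u\in\F_2^n.
\]
The class $\cM$ consists of the functions $x\cdot\pi(y)+h(y)$ on $\F_2^k\times\F_2^k$, with $\pi$ a permutation of $\F_2^k$ and $h\in\B_k$. Its completion $\cM^\#$ consists of the functions $f\circ A+l$, with $f\in\cM$, $A$ an affine permutation and $l$ an affine function.

The \emph{derivative} of a Boolean or vectorial function $F$ in the direction $a$ is $D_aF(z)=F(z+a)+F(z)$. The operators $D_a$ commute with each other. When $a$ is the unit vector belonging to a variable $z_i$, we write $\partial_{z_i}$ for $D_a$. If $D_aF$ is constant, then $a$ is a \emph{linear structure} of $F$.

\begin{defi}[cf.~\cite{PP}]
A subspace $V$ is an \emph{$\mathcal{M}$-subspace} of $F$ if $D_aD_bF$ is the zero function for all $a,b\in V$. The \emph{linearity index} $\ind(F)$ is the largest dimension of an $\mathcal{M}$-subspace of $F$.
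\end{defi}

Subspaces of $\mathcal{M}$-subspaces are $\mathcal{M}$-subspaces, and so is every subspace of dimension one. A permutation $\pi$ has the \emph{property $(P_1)$} of~\cite{PPKZ} if $D_aD_b\pi$ is not the zero function for any linearly independent $a,b$. Equivalently, $\ind(\pi)=1$.

The theorem needs only the easy half of Dillon's criterion~\cite{Dillon}.

\begin{lemma}\label{lem:Dillon}
If $f\in\B_{2k}$ belongs to $\cM^\#$, then $\ind(f)\ge k$.
\end{lemma}
\begin{proof}
The function $x\cdot\pi(y)+h(y)$ is affine in $x$, so $\F_2^k\times\{0\}$ is an $\mathcal{M}$-subspace. Affine changes of variables and the addition of affine functions preserve the index.
\end{proof}

\subsection{The bent 4-concatenation and the main theorem}\label{sub:cat}

For $f_1,\ldots,f_4\in\B_n$, the concatenation $f_1||f_2||f_3||f_4\in\B_{n+2}$ takes the values $f_1(z),f_2(z),f_3(z),f_4(z)$ at $(z,0,0),(z,0,1),(z,1,0),(z,1,1)$, respectively. Given permutations $\pi,\sigma$ of $\F_2^m$ and arbitrary $h_1,h_2\in\B_m$, put
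\[
f_1=f_2=x\cdot\pi(y)+h_1(y),\qquad f_3=f_4+1=y\cdot\sigma(x)+h_2(x).
\]
These are Maiorana-McFarland functions, with the roles of $x$ and $y$ exchanged in the last two. Their concatenation is
\begin{equation}\label{eq:f}
f(x,y,s,t)=(1+s)\bigl(x\cdot\pi(y)+h_1(y)\bigr)+s\bigl(y\cdot\sigma(x)+h_2(x)\bigr)+st,
\end{equation}
where $x,y\in\F_2^m$ and $s,t\in\F_2$. The result to be proved is the following.

\begin{theo}[\cite{PPKZ}]\label{th:source}\leavevmode
\begin{itemize}
\item[1.] Suppose that $\pi$ has the property $(P_1)$ and that $\sigma$ has no $\mathcal{M}$-subspace of dimension $m-2$. Then, for all $h_1,h_2\in\B_m$, the function~\eqref{eq:f} is bent and outside $\cM^\#$.
\item[2.] For every even $n\ge8$, there are four bent functions in $\B_{n-2}\cap\cM^\#$ whose concatenation is bent and outside $\cM^\#$.
\end{itemize}
\end{theo}

\section{An explicit permutation with the $(P_1)$ property}\label{sec:perm}

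To obtain the property $(P_1)$, it is enough to change the identity at four points.

\begin{prop}\label{prop:cycle}
Let $m\ge3$, and let $\tau$ be the permutation of $\F_2^m$ that maps
\[
0\mapsto e_1\mapsto e_2\mapsto e_3\mapsto0
\]
and fixes all other points. Then $\ind(\tau)=1$.
\end{prop}
\begin{proof}
The vector $y+\tau(y)$ equals $e_1$, $e_1+e_2$, $e_2+e_3$, $e_3$ at $y=0,e_1,e_2,e_3$, respectively, and vanishes elsewhere. Any three of these four vectors are linearly independent. Let $V=\langle a,b\rangle$ have dimension two. Its elements sum to zero, so
\[
D_aD_b\tau(0)=\sum_{y\in V}\tau(y)=\sum_{y\in V}\bigl(y+\tau(y)\bigr).
\]
Since $V$ contains $0$ but not all of $e_1,e_2,e_3$, this is a sum of one, two or three of the four vectors. Hence it is nonzero.
\end{proof}

\section{Generic construction of bent functions outside $\cM^\#$}\label{sec:main}

In this section, we bound the index of the concatenation for arbitrary $\pi$ and $\sigma$, and then deduce Theorem~\ref{th:source}.

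\begin{theo}\label{th:main}
For all permutations $\pi,\sigma$ of $\F_2^m$ and all $h_1,h_2\in\B_m$, the function $f$ in~\eqref{eq:f} is bent and
\[
\ind(f)\le\ind(\pi)+\ind(\sigma)+1.
\]
In particular, $f\notin\cM^\#$ whenever $\ind(\pi)+\ind(\sigma)<m$.
\end{theo}
\begin{proof}
In the sum $W_f(u,v,\alpha,\beta)$, summation over $t$ gives a factor $2$ and forces $s=\beta$. If $\beta=0$, summation over $x$ gives a factor $2^m$ and forces $\pi(y)=u$. If $\beta=1$, summation over $y$ gives a factor $2^m$ and forces $\sigma(x)=v$. In both cases one term $\pm2^{m+1}$ remains, so $f$ is bent.

Writing $\pi_i$ and $\sigma_i$ for the coordinate functions, we read off from~\eqref{eq:f} that
\begin{equation}\label{eq:three}
\partial_{x_i}f=\pi_i(y)\ \text{ on }s=0,\qquad
\partial_{y_i}f=\sigma_i(x)\ \text{ on }s=1,\qquad
\partial_tf=s.
\end{equation}
Let $W$ be an $\mathcal{M}$-subspace of $f$, let $W_0=W\cap\{s=0\}$, and let $X$ and $Y$ be the projections of $W_0$ to the $x$- and $y$-coordinates. For $a,b\in W_0$, the operator $D_aD_b$ annihilates $f$, hence every derivative of $f$, and it acts on the hyperplanes $s=0$ and $s=1$ separately. So the first two identities in~\eqref{eq:three} show that $Y$ is an $\mathcal{M}$-subspace of $\pi$ and that $X$ is an $\mathcal{M}$-subspace of $\sigma$. Therefore
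\[
W_0\subseteq B:=X\times Y\times\{0\}\times\F_2,\qquad \dim B\le\ind(\pi)+\ind(\sigma)+1.
\]

Suppose that $\dim W>\dim B$. As $W_0$ has codimension at most one in $W$, we must have $W_0=B$ and $W\ne W_0$. Then $W$ contains both $(0,0,0,1)$ and a vector $w$ whose $s$-coordinate is $1$, so $D_w\partial_tf=0$. But the third identity gives $D_w\partial_tf=1$. Thus $\dim W\le\dim B$, which proves the bound. The last claim follows from Lemma~\ref{lem:Dillon} with $k=m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:source}]
In the first part, $\ind(\pi)=1$ and $\ind(\sigma)\le m-3$, so Theorem~\ref{th:main} applies. For the second part, put $m=n/2-1\ge3$ and $\pi=\sigma=\tau$. Then $\ind(\pi)+\ind(\sigma)=2<m$ by Proposition~\ref{prop:cycle}, and Theorem~\ref{th:main} applies again, for all $h_1,h_2$.
\end{proof}

\begin{ex}
For every $m\ge3$, the function $(1+s)\,x\cdot\tau(y)+s\,y\cdot\tau(x)+st$ in $2m+2$ variables is bent, has index at most $3$, and lies outside $\cM^\#$. For $m=3$, that is, in eight variables,
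\[
\tau(y)=\bigl(1+y_1+y_2+y_3+y_2y_3,\ \ y_1+y_1y_3+y_2y_3,\ \ y_2+y_1y_2+y_1y_3\bigr).
\]
\end{ex}

\begin{rem}
For $m=3$, no permutation $\sigma$ satisfies the hypothesis of Theorem~\ref{th:source}(1), because every one-dimensional subspace is an $\mathcal{M}$-subspace. So that statement does not literally apply to the eight-variable functions of~\cite[Example 5.7]{PPKZ}. Theorem~\ref{th:main} does, since both permutations in that example have index one.
\end{rem}

\section{Two further applications}\label{sec:more}

The two ingredients of the later proof described in the introduction can also be obtained from the argument above. The first is the criterion of~\cite[Section IV]{ISIT}, which is the case of bent $g,h$ and maximal index in the following formula.

\begin{prop}\label{prop:common}
Let $g,h\in\B_n$, and let $r$ be the largest dimension of a common $\mathcal{M}$-subspace of $g$ and $h$. Then $f=g||g||h||(h+1)$ has index $r+1$.
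\end{prop}
\begin{proof}
The function $f(z,s,t)$ equals $g(z)$ on $s=0$ and $h(z)+t$ on $s=1$. Hence a subspace of $\{s=0\}$ is an $\mathcal{M}$-subspace of $f$ exactly when its projection $V$ to $\F_2^n$ is a common $\mathcal{M}$-subspace of $g$ and $h$. Taking $V\times\{0\}\times\F_2$ with $\dim V=r$ gives $\ind(f)\ge r+1$.

Conversely, let $W$ be an $\mathcal{M}$-subspace of $f$, and let $V$ be the projection of $W\cap\{s=0\}$. Since $\partial_tf=s$, the last paragraph of the proof of Theorem~\ref{th:main} applies with $B=V\times\{0\}\times\F_2$ and gives $\dim W\le\dim V+1\le r+1$.
\end{proof}

The second is the uniqueness theorem. The final step of its proof is the one used in~\cite{PPKZ}.

\begin{prop}[{\cite[Theorem 3.1]{PPKZ}}]\label{prop:unique}
Let $m\ge2$, let $\pi$ be a permutation of $\F_2^m$ with the property $(P_1)$, and let $h_1\in\B_m$. Then $\pi$ has no nonzero linear structure, and $\F_2^m\times\{0\}$ is the only $m$-dimensional $\mathcal{M}$-subspace of $g=x\cdot\pi(y)+h_1(y)$.
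\end{prop}
\begin{proof}
A linear structure $b\ne0$ would give $D_cD_b\pi=0$ for all $c$, contradicting $(P_1)$. Now let $V$ be an $m$-dimensional $\mathcal{M}$-subspace of $g$ containing some $(a,b)$ with $b\ne0$. Since $\partial_{x_i}g=\pi_i(y)$, the $y$-projection of $V$ is an $\mathcal{M}$-subspace of $\pi$, so it equals $\{0,b\}$. Thus $K=\{u:(u,0)\in V\}$ has dimension $m-1$, and $u\cdot D_b\pi=D_{(a,b)}D_{(u,0)}g=0$ for all $u\in K$. As $\pi$ is injective, all values of $D_b\pi$ lie in the one-element set $K^\perp\setminus\{0\}$. So $b$ is a linear structure, a contradiction.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

The main theorem of~\cite{PPKZ} follows from the three identities~\eqref{eq:three} and one 4-cycle, and its hypothesis can be relaxed to $\ind(\pi)+\ind(\sigma)<m$. We close with two questions.
\begin{itemize}
\item[1)] By Proposition~\ref{prop:common}, the index of~\eqref{eq:f} is determined by the common $\mathcal{M}$-subspaces of its pieces. For which $\pi,\sigma,h_1,h_2$ is the bound of Theorem~\ref{th:main} attained?
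\item[2)] In~\cite{PPKZ}, three particular functions in eight variables are also shown by computer to lie outside the completed partial spread class $\mathcal{PS}^\#$. Those computations are separate from Theorem~\ref{th:source} and are not reproved here. Is there a comparably simple condition that excludes~\eqref{eq:f} from $\mathcal{PS}^\#$?
\end{itemize}

\end{document}
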